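# Continuity of topological Hochschild homology for quasi-excellent rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dundas and Morrow proved that Hochschild homology, topological Hochschild homology and the fixed point spectra $TR^r$, with $p$-primary coefficients, are degree-wise continuous on F-finite Noetherian rings. We prove this for every Noetherian ring whose reduction modulo $p$ is quasi-excellent. The homology groups need no longer be finitely generated. We show that they have bounded torsion, and that $HH$ and $THH$ are finitely generated modulo products with differential forms. Conversely, continuity for all finite algebras forces the formal fibres modulo $p$ to be geometrically regular. For semi-local rings, continuity therefore characterises quasi-excellence modulo $p$.

## 0. Introduction

Let $p$ be a prime number. B. Dundas and M. Morrow [DM] proved finite generation and continuity theorems for the topological Hochschild homology of Noetherian rings $A$ which are *F-finite*, meaning that the Frobenius of $A/pA$ is a finite map. Our purpose is to remove this assumption as far as possible. Its place is taken by a condition of Grothendieck:

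**Definition 0.1.** A Noetherian ring is a *G-ring* if its formal fibres are geometrically regular. It is *J-2* if every algebra of finite type over it has open regular locus. It is *quasi-excellent* if it is both.

F-finite Noetherian $\mathbb F_p$-algebras are quasi-excellent [Ku]. So are all algebras of finite type over a field or a complete Noetherian local ring, and all affinoid algebras. None of these need be F-finite.

Finite generation fails without F-finiteness, since $THH_1(K)=\Omega^1_K$ is infinite-dimensional for a field $K$ of infinite $p$-rank. Our first result says that differential forms are the only obstruction:

**Theorem 0.2** (see Thm. 3.2). *Let $A$ be a Noetherian ring with $A/pA$ quasi-excellent. For all $n\ge0$ and $v\ge1$, the $A$-module*
$$THH_n(A;\mathbb Z/p^v)\,\big/\,\Omega^1_A\cdot THH_{n-1}(A;\mathbb Z/p^v)$$
*is finitely generated. The same holds for $HH$.*

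If $A$ is F-finite then $\Omega^1_A/p$ is finitely generated, and induction on $n$ recovers [DM, Thm. 3.7(i)].

Our main result is degree-wise continuity:

**Theorem 0.3** (see Thm. 4.6). *Let $A$ be a Noetherian ring with $A/pA$ quasi-excellent, and $I\subseteq A$ any ideal. For all $n\ge0$ and $r,v\ge1$, the maps of pro abelian groups*
$$\{HH_n(A;\mathbb Z/p^v)\otimes_AA/I^s\}_s\longrightarrow\{HH_n(A/I^s;\mathbb Z/p^v)\}_s,$$
$$\{TR^r_n(A;p,\mathbb Z/p^v)\otimes_{W_r(A)}W_r(A/I^s)\}_s\longrightarrow\{TR^r_n(A/I^s;p,\mathbb Z/p^v)\}_s$$
*are isomorphisms. The case $r=1$ is that of $THH$. If $p$ is nilpotent in $A$, the same holds with integer coefficients.*

L. Hesselholt asked in 2001 when such maps are isomorphisms [Ca]. With T. Geisser he treated the origin in a polynomial algebra over any ring [GH2], and the ideal $pA$ when $p$ is a non-zero divisor [GH3]. The Hochschild homology of geometrically regular algebras is treated in [DM] and [Mo]. For arbitrary ideals in singular rings, the best result known to us is [DM, Thm. 0.4], which assumes F-finiteness. So does the later continuity theorem for $K$-theory of D. Clausen, A. Mathew and Morrow [CMM, Thm. F].

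Theorem 0.3 is false for general Noetherian rings, and its hypothesis is optimal in the following sense:

**Theorem 0.4** (see Thm. 5.2). *Let $A$ be a Noetherian ring. If $THH(-;\mathbb Z/p)$ is degree-wise continuous at every maximal ideal of every finite $A$-algebra, then $A/pA$ is a G-ring.*

Semi-local G-rings are J-2. Hence, when $A/pA$ is semi-local or J-2, *the conclusion of Theorem 0.3 holds for all finite $A$-algebras if and only if $A/pA$ is quasi-excellent.* For the remaining rings we obtain no exact criterion. There, continuity lies strictly between quasi-excellence and the G-ring property (Example 5.3, Remark 5.4).

Spectral continuity, the assertion that $THH(A)\to\operatorname{holim}_sTHH(A/I^s)$ is a $p$-adic equivalence for $I$-adically complete $A$, does not extend to our setting (Remark 4.8). Theorem 0.3 does compute the homotopy groups of this limit (Corollary 4.7). We do not treat proper schemes, and we claim no analogue of Theorem 0.2 for $TR^r$ with $r>1$.

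The proof in [DM] applies the Artin–Rees lemma to finitely generated modules over the Noetherian ring $W_r(A)$. In our situation $W_r(A)$ need not even be Noetherian. We prove instead that the groups have *bounded torsion* (Theorem 4.4).

We first reduce to quotients of regular rings. Generically, and up to high $p$-power powers, the equations of such a quotient involve only finitely many functions. We expand the equations in Taylor series over a perfect ring and use these functions as coordinates. This change of coordinates costs a bounded power of a Jacobian minor. A Mittag-Leffler property of $\Omega^1$ then controls all the minors at once.

The reduction from $TR^r$ to $THH$ is the one used in [DM]. Adjoining $p$-power roots to control a large $p$-basis recalls the $\Gamma$-construction of M. Hochster and C. Huneke. Other borrowed ideas are credited where they occur.

### Notation, etc.

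Rings are commutative. Hochschild homology is derived, and is taken over $\mathbb Z$ unless a base is shown. We write $[a]$ for Teichmüller lifts, $\kappa(\mathfrak p)$ for residue fields, and $X/a$ for the cofibre of multiplication by $a$ on a module spectrum. Throughout, $\Lambda=\mathbb Z/p^k$ for some $k\ge1$. References to [DM] use the numbering of the arXiv version.

We often use D. Popescu's theorem: a regular map of Noetherian rings is a filtered colimit of smooth maps. The smooth algebras can be taken étale over polynomial rings [St, Tags 07GC, 07CI].

## 1. Review of the homology theories, and uniform estimates

### 1.1 Standard properties

Fix $r,v\ge1$. Let $T(A)$ denote either $TR^r(A;p,\mathbb Z/p^v)$ or $HH(A;\mathbb Z/p^v)$. In the second case put $r=1$ and read $HH$ for $THH$ in all arguments. The groups $T_n(A)$ are $W_r(A)$-modules killed by $p^{2v}$. Such a module has *bounded $a$-torsion* if one power of $[a]$ kills all its $[a]$-power torsion. We use the following facts.

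**(T1)** For an $A$-algebra $B$ there are cofibre sequences $THH(B)_{hC_{p^i}}\to TR^{i+1}(B;p)\to TR^i(B;p)$ [HM]. Filter the homotopy orbits by skeleta. This builds $TR^r(B;p)$, naturally in $B$, from $TR^r(A;p)$-modules $\Sigma^jTHH(B)$, with at most $r$ of them for each $j\ge0$. On each piece $W_r(A)$ acts through a ghost map, so $[a]$ acts as some $a^{p^i}$ with $i<r$. We call reduction to $THH$ along this filtration *dévissage*. It shows that $T$ commutes with filtered colimits and finite products.

**(T2)** We have $THH_*(A[x])=THH_*(A)\otimes\Omega^*_{\mathbb Z[x]}$. If $A\to A'$ is étale, then $THH(A')\simeq THH(A)\otimes_AA'$ [GH1]. If moreover $p$ is nilpotent, then $W_r(A)\to W_r(A')$ is étale, and its base change along each ghost map is $A\to A'$ [LZ, Appendix]. Dévissage then gives $T_n(A')=T_n(A)\otimes_{W_r(A)}W_r(A')$.

**(T3)** For a pointed monoid $\Pi$ we have $THH(A[\Pi])\simeq THH(A)\wedge N^{cy}(\Pi)$, compatibly with fixed points for finite subgroups of the circle [HM, §7]. For the monoids defining $A[y]$ and $A[y]/y^e$, the space $N^{cy}$ is graded by weight. For $A[y]$, the piece of weight $w\ge1$ is $(S^1/C_w)_+$. The two monoids have the same pieces in weights $w<e$. The $C_{p^i}$-fixed points of the piece of weight $w$ form the piece of weight $w/p^i$, read as a point if $p^i\nmid w$.

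**(T4)** For any Noetherian ring $A$ and ideal $I$, the map $\{THH_n(A,A/I^s)\}_s\to\{THH_n(A/I^s)\}_s$ is an isomorphism [DM, Lem. 4.2].

**Lemma 1.1.** *Let $A\to A'$ be a faithfully flat regular map of Noetherian $\Lambda$-algebras. Then $T_n(A)\to T_n(A')$ is injective.*

*Proof.* By Popescu's theorem we may take $A'$ smooth and faithfully flat. It then maps to a faithfully flat étale $A$-algebra, so we may take $A'$ étale. Since $W_r(A)\to A$ has nilpotent kernel, $W_r(A)\to W_r(A')$ is faithfully flat, and (T2) applies. ∎

### 1.2 Uniform estimates

It is essential that the constants in this subsection do not depend on the rings.

**Lemma 1.2.** *There is a constant $c=c(n,r)$ with the following property. If $a\in A$ kills the kernel and cokernel of a ring map $A\to B$, then $[a]^c$ kills the kernel and cokernel of $T_n(A)\to T_n(B)$.*

*Proof.* By dévissage it suffices to bound, in each degree, the power of $a$ killing the homotopy of the cofibre of $THH(A)\to THH(B)$. Factor this map as
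$$THH(A)\longrightarrow THH(A,B)\simeq THH(B,B\otimes^{\mathbb L}_AB)\longrightarrow THH(B).$$
Let $C$ be the cofibre of $A\to B$. The first map has cofibre $THH(A)\otimes_AC$. The second has fibre $THH(B,N)$, where $N$ is the fibre of multiplication, so $N\simeq B\otimes_A^{\mathbb L}C$ as a left module. The groups $\pi_*C$ are killed by $a$, and $\pi_*N$ by $a^2$. The Postnikov filtrations of $C$ and $N$ give the bound. ∎

**Lemma 1.3.** *Let $a\in A$ and $b\ge1$. Let $C_s$ be the cofibre of $T(A)/[a]^b\to T(A/a^s)/[a]^b$.*

1. *If $A$ is Noetherian, then $\{\pi_nC_s\}_s=0$ for all $n$.*
2. *If $A$ is arbitrary and $a$ is a non-zero divisor, then $\pi_nC_{s'}\to\pi_nC_s$ vanishes for some $s'$ depending only on $n,r,b,s$.*

*In both cases, the kernel of $T_n(A)\to T_n(A/a^s)$ lies in $[a]^bT_n(A)$ for large $s$. In case (2), $s$ can be chosen to depend only on $n,r,b$.*

*Proof.* By dévissage we may replace $T$ by $THH$ in (1) and (2).

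For (1), (T4) lets us replace $THH(A/a^s)$ by $THH(A)\otimes_AA/a^s$. Then $C_s$ becomes a shift of $THH(A)\otimes_AK_s$, where $K_s$ is the cone of $a^b$ on the ideal $a^sA$. The homology of $K_s$ is pro zero, because $A$ has bounded $a$-torsion.

For (2), the spectrum $C_s$ is the base change along $THH(\mathbb Z[x])\to THH(A)$ of the corresponding spectrum for $x\in\mathbb Z[x]$. By (1), choose $n+1$ consecutive transition maps for $\mathbb Z[x]$, each vanishing on $\pi_{\le n}$. By the Tor spectral sequence, their composite vanishes on $\pi_n$ after any such base change.

Finally, let $y\in T_n(A)$ die in $T_n(A/a^s)$. Its image in $\pi_n(T(A)/[a]^b)$ lifts to $\pi_{n+1}C_s$. This image vanishes once $\pi_{n+1}C_s\to\pi_{n+1}C_1$ does. ∎

The following consequence is well known; compare [GH3].

**Corollary 1.4.** *For Noetherian $A$, the map $T_n(A)\to\{T_n(A/p^s)\}_s$ is an isomorphism of pro abelian groups.*

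*Proof.* We have $[p]^p\in pW_r(A)$ [DM, proof of Lem. 2.4]. So for $b=2vp$ the group $\pi_n(T(-)/[p]^b)$ is an extension of $T_{n-1}(-)$ by $T_n(-)$. Apply Lemma 1.3(1) and induction on $n$. ∎

The next lemma allows us to work over a perfect base.

**Lemma 1.5.** *There is a power $e$ of $p$, depending only on $k,n,r$, such that for every $\Lambda$-algebra $A$ and all $x_1,\dots,x_m\in A$ the map*
$$T_n(A)\longrightarrow T_n\big(A[z_1^{1/p^\infty},\dots,z_m^{1/p^\infty}]/((z_i-x_i)^e)_i\big)$$
*is injective.*

*Proof.* Adjoining one variable at a time, we may assume $m=1$. Put $B=A[z^{1/p^\infty}]$. Since $\mathbb L_{B/A}=0$, we have $THH(B)\simeq THH(A)\otimes_AB$. Dévissage gives
$$T_n(B)=\bigoplus_{w\in\mathbb N[1/p]}T_n(A)\cdot[z^w].$$
The kernel of $W_r(B)\to B$ is nilpotent of some order $b$ depending only on $k$ and $r$. Hence $[z-x]^b$ is divisible by $[z]-[x]$.

As $z-x$ is a non-zero divisor, Lemma 1.3(2) provides $e$ such that the kernel of $T_n(B)\to T_n(B/(z-x)^e)$ lies in $([z]-[x])T_n(B)$. A non-zero element of this subgroup has top degree at least $1$ in $z$, so it does not lie in $T_n(A)$. ∎

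## 2. Preliminaries on quasi-excellent rings

### 2.1 Kähler differentials

A flat $P$-module $F$ is *Mittag-Leffler* if, for each finite free module $L$ and each $x\in L\otimes F$, there is a smallest submodule $L'\subseteq L$ with $x\in L'\otimes F$. A countably generated flat Mittag-Leffler module is projective. Both the criterion and this theorem are due to M. Raynaud and L. Gruson [RG]; see [St, Tags 059S, 059X].

The proof below combines a local statement with an openness statement, following the pattern developed by R. Datta, N. Epstein and K. Tucker [DET].

**Proposition 2.1.** *Let $P$ be a regular, quasi-excellent $\mathbb F_p$-algebra. Then $\Omega^1_P$ is flat and Mittag-Leffler. In particular, it is projective if $P$ is countable.*

*Proof.* The module $F=\Omega^1_P$ is flat by Popescu's theorem. Call $h_1,\dots,h_m\in P$ *independent at* a prime $\mathfrak q$ if the $dh_i$ are linearly independent in $F\otimes\kappa(\mathfrak q)$. The ring $P_h=P[z_1,\dots,z_m]/(z_i^p-h_i)$ has one prime above each prime of $P$. For any local $\mathbb F_p$-algebra with maximal ideal $\mathfrak n$, the map $d:\mathfrak n/\mathfrak n^2\to\Omega^1/\mathfrak n\Omega^1$ is injective. Applying this to the local rings of $P[z]$ gives
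$$h\text{ is independent at }\mathfrak q\iff P_h\text{ is regular above }\mathfrak q.\tag{2.1}$$

Fix $L$ and $x$. The set $\mathcal S$ of submodules $L'$ with $x\in L'\otimes F$ is closed under finite intersections. Call $L'\in\mathcal S$ *minimal at $\mathfrak q$* if $L'_{\mathfrak q}\subseteq L''_{\mathfrak q}$ for all $L''\in\mathcal S$. A functional $L'\to\kappa(\mathfrak q)$ kills $x$ exactly when its kernel lies in $\mathcal S$. So, by Nakayama's lemma, $L'$ is minimal at $\mathfrak q$ exactly when the map
$$(L'\otimes\kappa(\mathfrak q))^\vee\longrightarrow F\otimes\kappa(\mathfrak q)\tag{2.2}$$
given by $x$ is injective.

*Step 1: some $L'\in\mathcal S$ is minimal at $\mathfrak q$.* Let $\hat P$ be the completion of $P_{\mathfrak q}$. We claim that for each finitely generated $\hat P$-module $N$ the map
$$F\otimes_PN\longrightarrow\prod_{D\in\operatorname{Hom}_P(F,\hat P)}N\tag{2.3}$$
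is injective. Both sides are exact in $N$, so we may take $N=\hat P/\mathfrak Q$ with $\mathfrak Q$ prime. By flatness, a non-zero element of the source is a non-trivial combination $\sum c_i\,dh_i$, with $c_i\in\kappa(\mathfrak Q)$ and $h$ independent at $\mathfrak Q\cap P$.

Since $P\to\hat P$ is regular, (2.1) shows that $\hat P_h$ is regular above $\mathfrak Q$. Write $\hat P_h=R/(z_i^p-h_i)$, where $R$ is the completion of $\hat P[z]$ at the relevant maximal ideal. Then $R$ is a power series ring over a field. If $\mathfrak N\subset R$ is the prime above $\mathfrak Q$, the elements $z_i^p-h_i$ are linearly independent in $\mathfrak NR_{\mathfrak N}/\mathfrak N^2R_{\mathfrak N}$.

Nagata's Jacobian criterion [Ma, Thm. 30.10] says that derivations $R\to R$ detect all non-zero elements of this space. So some such derivation $\partial$ has $\sum c_i\,\partial h_i\neq0$ in $\kappa(\mathfrak N)$. The induced derivation $P\to\hat P_h$ has components $P\to\hat P$, since $\hat P_h$ is free over $\hat P$. One of these components does not kill $\sum c_i\,dh_i$. This proves the claim.

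Let $\hat L\subseteq L\otimes\hat P$ be spanned by the elements $(1\otimes D)x$. Then $\hat L\subseteq L''\hat P$ for every $L''\in\mathcal S$. By (2.3), $x$ vanishes in $((L\otimes\hat P)/\hat L)\otimes_PF$. Write $F$ as a filtered colimit of finite free modules. At a late enough stage, the coordinates of a lift of $x$ lie in $\hat L$. They span some $L'\in\mathcal S$, which is minimal at $\mathfrak q$ by faithful flatness.

*Step 2: if $L'$ is minimal at $\mathfrak q$, it is minimal on a dense open subset of $V(\mathfrak q)$.* After inverting an element outside $\mathfrak q$, the module $L'/\mathfrak qL'$ is free over $P/\mathfrak q$. Then $x$ gives finitely many elements of $F/\mathfrak qF$ which are linearly independent at $\mathfrak q$. After inverting another element, they form a basis of a direct summand of $\bigoplus(P/\mathfrak q)\,dh_i$, for some $h$ independent at $\mathfrak q$. By (2.1) and the J-2 property, $h$ is independent on an open set. The map (2.2) stays injective there.

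By Noetherian induction, there are finitely many members of $\mathcal S$ such that one of them is minimal at each prime. Their intersection is the smallest member of $\mathcal S$. ∎

### 2.2 Reduction to quotients of regular rings

To use projectivity we pass to countable rings. Countable excellent subrings of complete local rings were built by a related closing-up process in [LY].

**Lemma 2.2.** *Every countable subset of a quasi-excellent ring $A$ lies in a countable quasi-excellent subring $A_0$ such that $A_0\to A$ is faithfully flat and regular.*

*Proof.* A finite $A$-algebra is described by a finite tuple in $A$, namely a presentation matrix and structure constants. Whenever a tuple describes a domain $D$, choose coordinates of an element $f\ne0$ with $D[1/f]$ regular. These choices form countably many functions of finitely many variables on $A$. By the Löwenheim–Skolem theorem, the given subset lies in a countable elementary subring $A_0$ closed under these functions.

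Solvability of a linear equation is a first-order property. So finitely generated ideals of $A_0$ are contracted from $A$, and $A_0$ is Noetherian. It is also first-order to say that a given number of vectors generate the linear relations among given elements. Hence the relations over $A$ among elements of $A_0$ are generated by relations over $A_0$. Thus $A$ is flat, and so faithfully flat, over $A_0$.

Let $D_0$ be a finite $A_0$-algebra which is a domain. This is a first-order property of its tuple, so $D=D_0\otimes_{A_0}A$ is a domain. By construction $D[1/f]$ is regular for some non-zero $f\in D_0$. Therefore $\operatorname{Frac}(D_0)\otimes_{A_0}A$ is regular, which shows that $A_0\to A$ is regular. Also $D_0[1/f]$ is regular by descent, which shows that $A_0$ is J-2 [St, Tag 07PC]. The G-ring property descends along faithfully flat regular maps [Ma, Thm. 32.2]. ∎

**Definition 2.3.** A $\Lambda$-algebra $P$ is *admissible* if it is Noetherian and flat over $\Lambda$, and $\bar P=P/pP$ is a regular quasi-excellent domain.

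Quasi-excellence is insensitive to nilpotents, so Lemma 2.2 applies to an admissible ring. The resulting countable subrings are again admissible.

**Proposition 2.4.** *Every countable quasi-excellent $\Lambda$-algebra $A$ has a faithfully flat regular map to a finite product of quotients of admissible rings.*

*Proof.* By Noetherian induction, $\operatorname{Spec}A$ is covered by finitely many sets $V(\mathfrak p)\cap D(f)$ for which $B=(A/\mathfrak p)[1/f]$ is a regular domain. Let $\hat A$ be the $\mathfrak p$-adic completion of $A[1/f]$. The map $A\to\hat A$ is regular because $A$ is a G-ring [St, Tag 0AH2]. The product of these maps is faithfully flat.

By Proposition 2.1, $\mathbb L_{B/\mathbb F_p}=\Omega^1_B$ is projective. Deformation theory [Il] therefore gives a flat lift $\tilde B$ of $B$ over $\Lambda$, and shows that $\tilde B$ is formally smooth. So $\tilde B\to B$ lifts to $\hat A$, and generators of $\mathfrak p$ define a surjection $\tilde B[[t_1,\dots,t_d]]\to\hat A$. The source is admissible, because power series rings over quasi-excellent rings are quasi-excellent by a theorem of O. Gabber [KS, Main Thm. 2]. ∎

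## 3. Finite generation results for $HH$ and $THH$

In this section $r=1$. The ring $\Omega^*_A$ acts on $T_*(A)$, and we put
$$Q_n(A)=T_n(A)/\Omega^1_A\cdot T_{n-1}(A).$$

**Lemma 3.1.** *If $A\to A'$ is a regular map of Noetherian rings, then $Q_n(A)\otimes_AA'\cong Q_n(A')$.*

*Proof.* For polynomial and étale extensions this follows from (T2). The general case follows by Popescu's theorem. ∎

**Theorem 3.2.** *If $A$ is Noetherian and $A/pA$ is quasi-excellent, then $Q_n(A)$ is a finitely generated $A$-module.*

*Proof.* Corollary 1.4 gives $Q_n(A)\cong\{Q_n(A/p^s)\}_s$. So $Q_n(A)$ embeds in some $Q_n(A/p^s)$, and we may assume that $A$ is a $\Lambda$-algebra. By Lemma 3.1, finite generation both ascends and descends along faithfully flat regular maps. Applying Lemma 2.2, Proposition 2.4, and Lemma 2.2 again, we may assume that $A=P/J$ with $P$ countable and admissible.

The module $\Omega^1_P$ is flat with projective reduction modulo $p$, so it is projective. Choose $F'$ with $\Omega^1_P\oplus F'$ free. The exterior algebra of this free module is a filtered union of Noetherian subalgebras with flat transition maps, and it is faithfully flat over $E=\Omega^*_P$. Hence $E$ is a coherent graded ring.

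Call a non-negatively graded $E$-module *small* if, for each $n$, it agrees in degrees $\le n$ with a finitely presented module. Small modules are closed under extensions. They are also closed under kernels and cokernels. Indeed, one may choose the presentations to lie in degrees $\le n$; maps then lift to the finitely presented modules, and coherence applies.

By Popescu's theorem and (T2), $THH_*(P)=E\otimes_\Lambda THH_*(\Lambda)$. This is small, since each $THH_j(\Lambda)$ is finite. Next,
$$T(A)\otimes_{THH(P)}P\simeq HH(A/P;\mathbb Z/p^v)$$
has finitely generated homotopy groups over $P$, since $A$ is finite over $P$. Base change to $P=\pi_0THH(P)$ preserves the lowest homotopy group of a module. Attaching cells inductively, we can therefore build $T(A)$ from finitely many $THH(P)$-cells in each dimension. It follows that $T_*(A)$ is small. So $T_*(A)\otimes_EP$ is finitely generated in each degree, as required. ∎

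## 4. Bounded torsion and continuity

Fix $n$, and put $\ell=p^{k-1}$. Let $e$ be a power of $p$, and let $\mathfrak n$ be an ideal of a $\Lambda$-algebra generated by $p$ and by elements whose $e$-th powers vanish. Then
$$(a+\nu)^{\ell e}=a^{\ell e}\qquad\text{for all }a\text{ and all }\nu\in\mathfrak n,\tag{4.1}$$
because $(a+\nu)^e\equiv a^e$ modulo $p$.

### 4.1 Algebras over a perfect ring

Let $P$ be admissible. Let $S$ be the perfection of $\bar P$, and put $W=W_k(S)$. Write $\bar a\in S$ for the image of $a\in P$, and $\langle s\rangle\in W$ for the Teichmüller lift of $s\in S$.

The ring $W(S)$ acts on $T_n$ of any $W$-algebra through the canonical map $W(S)\to W_r(W(S))$. The Teichmüller lift of $s$ acts as $[\langle s\rangle]$, and we denote this operator simply by $s$.

**Lemma 4.1.** *Let $u\in S$, and let $D$ be a $W$-algebra which is finitely presented as a module. Let $e'>(n+2)p^{r-1}e$. There is a constant $c$, independent of $m$, such that $u^c$ kills the image of the $u$-power torsion under*
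$$T_n\big(D[y_1,\dots,y_m]/(y_i^{e'})\big)\longrightarrow T_n\big(D[y_1,\dots,y_m]/(y_i^{e})\big).$$

*Proof.* Since $\bar P$ is regular, $S$ is a union of Noetherian rings with flat transition maps. So $S$ is coherent, and finitely presented $S$-modules have bounded $u$-torsion. Let $\mathcal C$ be the class of coherent $W(S)$-modules killed by a power of $p$. It contains $S$, $W$ and $D$, and it is closed under kernels, cokernels, extensions and Frobenius twists. By the $p$-adic filtration, its members have bounded $u$-torsion.

The $W$-module $D$ has a resolution by finite free modules, so the groups $HH_j(D/W)$ lie in $\mathcal C$. As $\mathbb L_{W/\Lambda}=0$, we have $HH(D/W)\simeq HH(D/\Lambda)$. The Postnikov filtration of $THH(\Lambda)$ filters $THH(D)$ with pieces $\Sigma^jHH(D/\Lambda)\otimes^{\mathbb L}_\Lambda THH_j(\Lambda)$. Hence $THH_j(D)\in\mathcal C$. By dévissage, $TR^i_j(D;p)\in\mathcal C$ for all $i,j$.

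Put $C=C_{p^{r-1}}$. By (T3), $T(D[y_1,\dots,y_m])$ is a sum over weights $w\in\mathbb N^m$. The summand of weight $w\neq0$ is formed from the torus $\prod_{w_i>0}S^1/C_{w_i}$. This torus is equivariantly the product of $S^1/C_g$, where $g=\gcd(w_i)$, and a torus with trivial action. So the summand is a sum of non-negative shifts of
$$\big(THH(D)\wedge(S^1/C_g)_+\big)^C/p^v.$$
The $C$-space $S^1/C_g$ is a finite complex and depends only on $g$ modulo $p^{r-1}$. Thus $T_n(D[y_1,\dots,y_m])$ is a sum of modules from a finite list of members of $\mathcal C$, and the list is independent of $m$. This bounds its $u$-torsion uniformly.

The map in the statement preserves weights. If all $w_i<e'$, its source agrees in weight $w$ with $T_n(D[y_1,\dots,y_m])$. Suppose instead that some $w_i\ge e'$. A $j$-simplex of the cyclic bar construction for $y^e=0$ has weight less than $(j+1)e$. By (T3), the piece of weight $w_i$ therefore has $n$-connected fixed points for every subgroup of $C$. The target then vanishes in weight $w$. ∎

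### 4.2 Taylor expansions

By Popescu's theorem, write $P=\varinjlim P_j$ with each $P_j$ étale over a polynomial ring $\Lambda[x_1,\dots,x_m]$. The number $m$ depends on $j$. Put
$$X_e=W[\xi_1,\dots,\xi_m]/(\xi_1^e,\dots,\xi_m^e).$$
By étaleness, $P_j\to S$ has a unique lift $\tau:P_j\to X_e$ with $\tau(x_i)=\langle\bar x_i\rangle+\xi_i$. Modulo $p$, the linear part of $\tau(a)$ is $\sum_i(\partial a/\partial x_i)\xi_i$.

**Lemma 4.2.** *There is a power $e_0$ of $p$, depending only on $k,n,r$, with the following property. Let $f$ be a finite family in $P_j$. If an element of $T_n(P_j/(f))$ dies in $T_n(X_{e_0}/(\tau f))$, then it dies in $T_n(P/(f))$.*

*Proof.* Take $e$ from Lemma 1.5 and put $e_0=\ell e$. Let $S_j$ be the perfection of $P_j/p$, and $W_j=W_k(S_j)$. The map $\tau$ is defined over $W_j$, and $W=\varinjlim W_j$. So the element already dies over $W_{j'}$ for some $j'\ge j$.

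Let $x'$ be the coordinates of $P_{j'}$, and let $\tau':P_{j'}\to X'=W_{j'}[\xi']/(\xi_i'^{\,e})$ be its Taylor expansion. By (4.1), there is a $W_{j'}$-algebra map
$$W_{j'}[\xi]/(\xi_i^{e_0})\longrightarrow X',\qquad\xi_i\longmapsto\tau'(x_i)-\langle\bar x_i\rangle.$$
It carries $\tau$ to $\tau'|_{P_j}$, by uniqueness of étale lifts. So the element dies in $T_n(X'/(\tau'f))$.

Finally, $X'\cong P_{j'}[z^{1/p^\infty}]/((z_i-x'_i)^e)$ as $P_{j'}$-algebras. Indeed, both rings are étale over $\Lambda[x',z^{1/p^\infty}]/((z_i-x'_i)^e)$ with reduction $S_{j'}$. By Lemma 1.5, the element dies in $T_n(P_{j'}/(f))$. ∎

We next estimate the cost of changing coordinates. The point is that it does not grow with $m$.

**Lemma 4.3.** *Let $e>1$ be a power of $p$, and let $\gamma_1,\dots,\gamma_d$ lie in the ideal $(p,\xi)$ of $X_{\ell e}$. Let $\delta\in S$ be the determinant of the coefficients of $\xi_1,\dots,\xi_d$ in their linear parts modulo $p$, and assume $\delta\ne0$. Write $\xi'=(\xi_{d+1},\dots,\xi_m)$. Let $Y$ be the image of*
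$$U=W[G_1,\dots,G_d,\xi']\longrightarrow X_{\ell e},\qquad G_i\longmapsto\gamma_i.$$

1. *We have $\langle\delta\rangle^cX_{\ell e}\subseteq Y$ for some $c$ depending only on $d,e,k$.*
2. *There is a map of $U$-algebras $Y\to U/(G_i^e,\xi_i'^{\,e})$.*

*Proof.* (1) The quotient $M=X_{\ell e}/Y$ is a module over $W[\xi']/(\xi_i'^{\,\ell e})$ with $N=(\ell e)^d$ generators. The module $M/(p,\xi')M$ is the cokernel of $S[G]\to S[\xi_1,\dots,\xi_d]/(\xi_i^{\ell e})$. Filter it by degree. By Cramer's rule $\delta^i$ kills the piece of degree $i$, so $\delta^{c'}$ kills the whole cokernel for $c'=(d\ell e)^2$.

By the Cayley–Hamilton theorem, $M$ is killed by $\langle\delta\rangle^{c'N}+\nu$ for some $\nu\in(p,\xi')$. Raising this element to the power $\ell^2e$ removes $\nu$, by (4.1).

(2) Let $V=U/(G_i^e,\xi_i'^{\,e})$. Since $S$ is a domain, $V$ embeds in $V[1/\langle\delta\rangle]$. Represent the $\gamma_i$ by polynomials, and consider the equations $\gamma_i(\xi_1,\dots,\xi_d,\xi')=G_i$ over $V[1/\langle\delta\rangle]$. Modulo the nilpotent ideal $(p,G,\xi')$ they have the solution $\xi_1=\dots=\xi_d=0$, with invertible Jacobian $\delta$.

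Hensel's lemma gives a solution in that ideal. By (4.1) it defines a $U$-algebra map $X_{\ell e}\to V[1/\langle\delta\rangle]$. This map sends $Y$ onto the image of $U$, which is $V$. ∎

### 4.3 Bounded torsion

The following theorem replaces finite generation in the proof of continuity.

**Theorem 4.4.** *Let $A$ be a Noetherian ring with $A/pA$ quasi-excellent. Then $T_n(A)$ has bounded $t$-torsion for every $t\in A$.*

*Proof.* *Step 1: reductions.* By Corollary 1.4, $T_n(A)$ embeds in some $T_n(A/p^s)$, so we may assume that $A$ is a $\Lambda$-algebra. Unbounded torsion is witnessed by countably many elements and relations. As $T$ commutes with filtered colimits, it would persist in every sufficiently large countable subring. By Lemma 2.2 we may thus take $A$ countable.

By Proposition 2.4 and Lemma 1.1, we may then take $A=P/J$ with $P$ admissible. Applying Lemma 2.2 to $P$, with the subset including generators of $J$, we may also take $P$ countable.

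We argue by Noetherian induction on $V(J)\subseteq\operatorname{Spec}P$. Lift $t$ to $P$. If $t$ is nilpotent in $A$ there is nothing to prove, so choose a minimal prime $\mathfrak p$ of $J$ with $t\notin\mathfrak p$.

It suffices to find a multiple $u\notin\mathfrak p$ of $t$ such that $T_n(A)$ has bounded $u$-torsion. Indeed, suppose that $[u]^c$ kills the $u$-power torsion. This torsion then meets $[u]^cT_n(A)$ trivially, so by Lemma 1.3 it embeds in some $T_n(A/u^s)$. It contains the $t$-power torsion, and the inductive hypothesis applies to $A/u^s$.

*Step 2: choice of equations.* Take $e_0$ from Lemma 4.2, and choose powers of $p$ with
$$e_1>(n+2)p^{r-1}\ell e_0,\qquad e_2=\ell e_1,\qquad q=\ell e_2.$$
Choose elements of $P$ lifting a $p$-basis of $\kappa(\mathfrak p)$ and a regular system of parameters of $\bar P_{\mathfrak p}$. Together, their differentials are linearly independent in $\Omega^1_{\bar P}\otimes\kappa(\mathfrak p)$.

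Let $R\subseteq P_{\mathfrak p}$ be the subring generated by these elements and by all $q$-th powers. It surjects onto $\kappa(\mathfrak p)$ and contains generators of the maximal ideal, so it is dense. The ideal $JP_{\mathfrak p}$ is open, so by Nakayama's lemma it is generated by elements of $R$.

Clear denominators using $q$-th powers. We obtain finitely many of the chosen elements, say $g_1,\dots,g_d$, and finitely many elements $f_i=F_i(g_1,\dots,g_d)$ generating $JP_{\mathfrak p}$. Here the coefficients of the polynomials $F_i$ are integer combinations of $q$-th powers in $P$. Put $J'=(f_i)$.

By Proposition 2.1, $\Omega^d_{\bar P}$ is projective. So the values of linear functionals on $dg_1\wedge\dots\wedge dg_d$ form an ideal $\mathfrak c\subseteq\bar P$ not contained in $\mathfrak p\bar P$. Choose a multiple $u\notin\mathfrak p$ of $t$ such that
$$\bar u\in\mathfrak c,\qquad uJ\subseteq J',\qquad uJ'\subseteq J.$$
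Apply Lemma 1.2 to $P/J\leftarrow P/(J\cap J')\to P/J'$. It shows that it is enough to bound the $u$-torsion for $P/J'$. From now on $A=P/J'$.

Define $\Phi_i\in W[G_1,\dots,G_d]$ from $F_i$ as follows. In a fixed expression for the coefficients, replace each $a^q$ by $\langle\bar a\rangle^q$; and substitute $\langle\bar g_b\rangle+G_b$ for the $b$-th variable. Put
$$D=W[G_1,\dots,G_d]/(\Phi_i,\,G_b^{e_1}).$$
This algebra is finitely presented as a $W$-module. All constants below depend only on the data chosen so far.

*Step 3: one minor.* Let $y\in T_n(A)$ be $u$-power torsion. Choose $j$ such that $u$, the $g_b$ and the elements $a$ above lift to $P_j$. Choose it also so that $y$ lifts to a $u$-power torsion element $y_j\in T_n(P_j/(f))$.

Put $\gamma_b=\tau(g_b)-\langle\bar g_b\rangle$. By (4.1), $\tau(a)^q=\langle\bar a\rangle^q$ in $X_{e_2}$ for all $a\in P_j$. Hence $\tau(f_i)=\Phi_i(\gamma)$, and $[\tau u]^q$ acts as $\bar u^q$. Let
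$$y'\in T_n(X_{e_2}/\Phi),\qquad y''\in T_n(X_{e_0}/\Phi)$$
be the images of $y_j$. They are $\bar u$-power torsion.

Let $\delta\in S$ be a non-zero $d\times d$ minor of $(\partial g_b/\partial x_i)$, and renumber so that it involves $x_1,\dots,x_d$. Lemma 4.3 with $e=e_1$ gives maps of $U$-algebras
$$X_{e_2}/\Phi\ \xleftarrow{\ \alpha\ }\ Y/\Phi\longrightarrow D[\xi']/(\xi_i'^{\,e_1})\xrightarrow{\ \beta\ }D[\xi']/(\xi_i'^{\,e_0})\longrightarrow X_{e_0}/\Phi.$$
The last map exists because $\gamma_b^{e_1}=0$ in $X_{e_0}$, by (4.1). The composite to the right equals $\alpha$ followed by the projection, since $Y$ is a quotient of $U$.

The cokernel of $\alpha$ is a quotient of $X_{e_2}/Y$, and its kernel is a quotient of $\operatorname{Tor}_1^U(X_{e_2}/Y,U/\Phi)$. By Lemmas 4.3(1) and 1.2, a fixed power $\delta^{c_1}$ kills the kernel and cokernel of $T_n(\alpha)$.

So $\delta^{c_1}y'$ lifts to some $z\in T_n(Y/\Phi)$, and $\delta^{c_1}z$ is $\bar u$-power torsion. Applying Lemma 4.1 to $\beta$, we obtain
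$$\delta^{2c_1}\,\bar u^{c_2}\,y''=0.\tag{4.2}$$
The constants $c_1,c_2$ are independent of $y$, $j$ and $\delta$.

*Step 4: all minors.* Write $dg_1\wedge\dots\wedge dg_d=\sum_I\delta_I\,dx_I$. Then $\mathfrak c$ is contained in the ideal of the minors $\delta_I$. So $\bar u=\sum s_I\delta_I$ with $s_I\in S$.

Choose a power $q'\ge2c_1$ of $p$. In $W(S)$ we have
$$[\bar u]^{q'}\equiv\sum_I[s_I]^{q'}[\delta_I]^{q'}\pmod p.$$
By (4.2), the annihilator of $\bar u^{c_2}y''$ contains every $[\delta_I]^{q'}$. It also contains $p^{2v}$. Hence $\bar u^{c_3}y''=0$ for $c_3=c_2+2vq'$, however many minors there are.

Thus $[u]^{qc_3}y_j$ dies in $T_n(X_{e_0}/(\tau f))$. By Lemma 4.2, $[u]^{qc_3}y=0$. The exponent does not depend on $y$, so the proof is complete. ∎

### 4.4 Degree-wise continuity

For a principal ideal, continuity and bounded torsion are equivalent:

**Lemma 4.5.** *Let $A$ be Noetherian and $a\in A$. The map $\{T_n(A)/[a]^s\}_s\to\{T_n(A/a^s)\}_s$ is an isomorphism if and only if $T_{n-1}(A)$ has bounded $a$-torsion.*

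*Proof.* There are isomorphisms
$$\{\pi_n(T(A)/[a]^b)\}_b\ \cong\ \{\pi_n(T(A/a^s)/[a]^b)\}_{b,s}\ \cong\ \{T_n(A/a^s)\}_s.$$
The first is Lemma 1.3(1). The second holds because $[a]^s=0$ in $W_r(A/a^s)$.

So the map in question is a monomorphism. Its cokernel is the system of kernels of $[a]^s$ on $T_{n-1}(A)$, with transition maps given by $[a]$. This system is pro zero exactly when the torsion is bounded. ∎

**Theorem 4.6.** *Let $A$ be a Noetherian ring with $A/pA$ quasi-excellent, and $I\subseteq A$ an ideal. Then*
$$\{T_n(A)\otimes_{W_r(A)}W_r(A/I^s)\}_s\longrightarrow\{T_n(A/I^s)\}_s$$
*is an isomorphism for all $n$.*

*Proof.* Let $I=(a_1,\dots,a_m)$. The ideals $W_r(I^s)$ are intertwined with the ideals $([a_1]^{s_1},\dots,[a_m]^{s_m})$ [DM, Lem. 2.1, Rem. 2.2]. So we must show that both maps
$$\left\{\frac{T_n(A)}{([a_1]^{s_1},\dots,[a_m]^{s_m})}\right\}\longrightarrow\left\{\frac{T_n(A/a_1^{s_1})}{([a_2]^{s_2},\dots,[a_m]^{s_m})}\right\}\longrightarrow\{T_n(A/(a_1^{s_1},\dots,a_m^{s_m}))\}$$
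of systems indexed by $\mathbb N^m$ are pro isomorphisms.

For fixed $s_2,\dots,s_m$, the first map is a pro isomorphism in $s_1$, by Theorem 4.4 and Lemma 4.5. For fixed $s_1$, the second is a pro isomorphism by induction on $m$, applied to $A/a_1^{s_1}$. ∎

**Corollary 4.7.** *Let $A$ and $I$ be as in Theorem 4.6.*

1. *We have $\pi_n\operatorname{holim}_sT(A/I^s)\cong\varprojlim_sT_n(A)/W_r(I^s)T_n(A)$.*
2. *If $p$ is nilpotent in $A$, then Theorems 3.2, 4.4 and 4.6 hold with integer coefficients.*

*Proof.* (1) The source in Theorem 4.6 has surjective transition maps, so the $\varprojlim^1$ terms vanish. (2) For large $v$ we have $p^v=0$ in $W_r(\Lambda)$. On $\Lambda$-algebras the integral theory is then a natural module summand of $T$. ∎

**Remark 4.8.** The map $T(A)\to\operatorname{holim}_sT(A/I^s)$ need not be an equivalence for complete $A$. Let $K$ be a field of characteristic $p$ with infinitely many $p$-independent elements $b_i$, and let $A=K[[t]]$ and $I=tA$. The group $\Omega^2_A$ is a summand of $THH_2(A;\mathbb Z/p)$, and its completion contains $\sum_it^i\,db_{2i}\wedge db_{2i+1}$. This element defines an alternating form of infinite rank on the derivations $\partial/\partial b_i$. Every element of $\Omega^2_A$ has finite rank, so the element is not in the image.

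## 5. Necessity of the hypothesis

We need a regularity criterion. It is modelled on results for algebras essentially of finite type due to L. Avramov and M. Vigué-Poirrier [AV] and to Avramov and S. Iyengar [AI]. As in their work, a singularity is detected by multiplying a class of degree two by a suitable differential form.

Recall that $THH_*(P)=\Omega^*_P\otimes THH_*(\mathbb F_p)$ for a regular $\mathbb F_p$-algebra $P$, by (T2) and Popescu's theorem.

**Lemma 5.1.** *Let $R$ be a complete Noetherian local $\mathbb F_p$-algebra. If $\Omega^*_R\otimes THH_*(\mathbb F_p)\to THH_*(R)$ is surjective, then $R$ is regular.*

*Proof.* Write $R=P/J$, where $(P,\mathfrak m)$ is a power series ring over the residue field $\kappa$ and $J\subseteq\mathfrak m^2$. Suppose that $J\neq0$, and choose $f\in J\setminus\mathfrak mJ$.

Put $H(R)=HH(R/\mathbb F_p)\otimes_R\kappa$, and define $H(P)$ likewise. Their homotopy groups are connected Hopf algebras over $\kappa$. The map from $E=\pi_*H(P)=\bigwedge(\Omega^1_P\otimes\kappa)$ to $\pi_*H(R)$ is bijective in degree one, hence injective on primitives, hence injective. By [MM, Thm. 4.4], $\pi_*H(R)$ is a free $E$-module. Our hypothesis implies that the image of $THH_*(R)\to\pi_*H(R)$ lies in $E$. We construct a class whose image does not.

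By Proposition 2.1, there is a smallest ideal $\mathfrak c$ with $df\in\mathfrak c\,\Omega^1_P$. Write $df=\sum_{i=1}^hc_i\omega_i$, where the $c_i$ are minimal generators of $\mathfrak c$. By minimality, the $\omega_i$ are linearly independent in $\Omega^1_P\otimes\kappa$. So $w=\omega_1\cdots\omega_h$ is non-zero in $E$, while $w\cdot df=0$ in $THH_*(P)$. (If $df=0$, then $w=1$.)

Let $C$ be the cofibre of $df:\Sigma THH(P)\to THH(P)$. Then $w$ lifts along $C\to\Sigma^2THH(P)$ to a class $\tilde w\in\pi_{h+2}C$. Map $\mathbb F_p[z]$ to $P$ by $z\mapsto f$, and to $\mathbb F_p$ by $z\mapsto0$. A null-homotopy of $dz$ in $THH(\mathbb F_p)$ gives a $THH(P)$-linear map $C\to THH(R)$.

Since $df$ vanishes in $E$, the homotopy of $C\otimes_{THH(P)}H(P)$ is free over $E$ on $1$ and a class $\eta$ of degree two. The image of $\tilde w$ there is $\pm w\eta$ modulo $E$.

The image of $\eta$ in $\pi_2(HH(R/P)\otimes_R\kappa)=J/\mathfrak mJ$ is a unit multiple of $f$. This follows by naturality from the case $\mathbb F_p[z]\to\mathbb F_p$, in which the cell killing $dz$ generates $HH_2(\mathbb F_p/\mathbb F_p[z])=(z)/(z^2)$. The positive degrees of $E$ map to zero in $\pi_*(HH(R/P)\otimes_R\kappa)$, so $\eta\notin E$ in $\pi_2H(R)$.

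Thus $1$ and $\eta$ belong to an $E$-basis of $\pi_*H(R)$, and $w\eta\notin E$. This is a contradiction. ∎

**Theorem 5.2.** *Let $A$ be a Noetherian ring. Suppose that*
$$\{THH_n(B;\mathbb Z/p)\otimes_BB/\mathfrak n^s\}_s\longrightarrow\{THH_n(B/\mathfrak n^s;\mathbb Z/p)\}_s$$
*is an isomorphism for all $n$, all finite $A/pA$-algebras $B$ which are domains, and all maximal ideals $\mathfrak n\subset B$. Then $A/pA$ is a G-ring.*

*Proof.* Let $\hat B$ be the $\mathfrak n$-adic completion of such a $B$, and let $K=\operatorname{Frac}B$. Formal fibres need only be checked at maximal ideals [Ma, Thm. 32.4], so it suffices to show that $\hat B\otimes_BK$ is regular. For $\mathbb F_p$-algebras, $THH$ is a natural summand of $THH(-;\mathbb Z/p)$, so we may use integer coefficients throughout.

The ring $\hat B$ is excellent. By the hypothesis, and Theorem 4.6 for $\hat B$, the map $\{THH_n(B)/\mathfrak n^s\}_s\to\{THH_n(\hat B)/\mathfrak n^s\}_s$ is an isomorphism. Hence $THH_n(B)$ surjects onto $THH_n(\hat B)/\mathfrak n$. By Theorem 3.2 and Nakayama's lemma, its image generates $Q_n(\hat B)$.

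Let $R$ be the completion of a local ring of $\hat B\otimes_BK$. The map $\hat B\to R$ is regular. By Lemma 3.1 and induction on the degree, $THH_*(R)$ is generated over $\Omega^*_R$ by the image of $THH_*(B)$. The map from $THH_*(B)$ factors through $THH_*(K)=\Omega^*_K\otimes THH_*(\mathbb F_p)$. So $R$ is regular by Lemma 5.1. ∎

In particular, continuity fails for some finite algebra over any non-excellent discrete valuation ring of characteristic $p$. The next example, built by the method of M. Nagata and Hochster [Ho], shows that the J-2 condition cannot be dropped from Theorem 4.6 either.

**Example 5.3.** Let $i$ range over the integers $\ge2$ prime to $p$, and put
$$N=\mathbb F_p[t,x_i,y_i,z_i]_i\big/(x_i^2y_i-z_i^2-t^i)_i,\qquad\mathfrak p_i=(t,x_i,y_i,z_i).$$
The rings $N$ and $N/t$ are domains, and $N_{(t)}$ is a discrete valuation ring. Let $A$ be the localisation of $N$ at the complement of $\bigcup\mathfrak p_i$.

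An element outside $tN$ lies in only finitely many $\mathfrak p_i$. Prime avoidance in the subrings involving finitely many indices then shows that the maximal ideals of $A$ are the $\mathfrak p_iA$. Each $A_{\mathfrak p_i}$ is essentially of finite type over the field $K_i=\mathbb F_p(x_j,z_j:j\ne i)$. Every prime other than $0$ and $tA$ contains an element lying in only finitely many maximal ideals, and so is finitely generated. Thus $A$ is a Noetherian G-ring.

The class $\omega_i=dt\,dx_i\,dy_i\,dz_i\in THH_4(A)$ is killed by $t^{i-1}$, as one sees by differentiating the $i$-th equation. However, $t^{i-2}\omega_i\neq0$. Indeed, by the Künneth formula its image in the Hochschild homology over $\mathbb F_p$ of $K_i[t,x_i,y_i,z_i]/(t^i,x_i^2,y_i^2,z_i^2)$ is non-zero. So $THH_4(A)$ has unbounded $t$-torsion. By Lemma 4.5, continuity fails for the ideal $tA$.

**Remark 5.4.** On the other hand, J-2 is not necessary for continuity of finite algebras. Let $B$ be a G-ring of characteristic $p$ and dimension at most one, and let $t\in B$. At all but finitely many maximal ideals, $t$ is a unit or is killed by a fixed power. At the others, Theorem 4.4 applies to the local ring. So $T_n(B)$ has bounded $t$-torsion, and the proof of Theorem 4.6 applies. This covers all finite algebras over Hochster's one-dimensional G-rings with non-open regular locus [Ho].

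## References

[AI] L. Avramov, S. Iyengar, *Finite generation of Hochschild homology algebras*, Invent. Math. 140 (2000).

[AV] L. Avramov, M. Vigué-Poirrier, *Hochschild homology criteria for smoothness*, Internat. Math. Res. Notices (1992).

[Ca] G. Carlsson, *Problem session*, Homology Homotopy Appl. 3 (2001).

[CMM] D. Clausen, A. Mathew, M. Morrow, *K-theory and topological cyclic homology of henselian pairs*, J. Amer. Math. Soc. 34 (2021).

[DET] R. Datta, N. Epstein, K. Tucker, *Mittag-Leffler modules and variants on intersection flatness*, arXiv:2305.11139.

[DM] B. I. Dundas, M. Morrow, *Finite generation and continuity of topological Hochschild and cyclic homology*, arXiv:1403.0534; Ann. Sci. Éc. Norm. Supér. 50 (2017).

[GH1] T. Geisser, L. Hesselholt, *Topological cyclic homology of schemes*, Proc. Sympos. Pure Math. 67 (1999).

[GH2] T. Geisser, L. Hesselholt, *On the K-theory of complete regular local $\mathbb F_p$-algebras*, Topology 45 (2006).

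[GH3] T. Geisser, L. Hesselholt, *On the K-theory and topological cyclic homology of smooth schemes over a discrete valuation ring*, Trans. Amer. Math. Soc. 358 (2006).

[HM] L. Hesselholt, I. Madsen, *On the K-theory of finite algebras over Witt vectors of perfect fields*, Topology 36 (1997).

[Ho] M. Hochster, *Non-openness of loci in Noetherian rings*, Duke Math. J. 40 (1973).

[Il] L. Illusie, *Complexe cotangent et déformations I*, Lecture Notes in Math. 239 (1971).

[KS] K. Kurano, K. Shimomoto, *Ideal-adic completion of quasi-excellent rings (after Gabber)*, Kyoto J. Math. 61 (2021).

[Ku] E. Kunz, *On Noetherian rings of characteristic $p$*, Amer. J. Math. 98 (1976).

[LY] S. Loepp, T. Yu, *Completions of countable excellent domains and countable noncatenary domains*, arXiv:2005.06911.

[LZ] A. Langer, T. Zink, *De Rham–Witt cohomology for a proper and smooth morphism*, J. Inst. Math. Jussieu 3 (2004).

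[Ma] H. Matsumura, *Commutative ring theory*, Cambridge University Press (1989).

[MM] J. Milnor, J. Moore, *On the structure of Hopf algebras*, Ann. of Math. 81 (1965).

[Mo] M. Morrow, *Pro unitality and pro excision in algebraic K-theory and cyclic homology*, arXiv:1404.4179.

[RG] M. Raynaud, L. Gruson, *Critères de platitude et de projectivité*, Invent. Math. 13 (1971).

[St] *The Stacks Project*.
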